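\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainresult}{Main Result}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\ind}[1]{\boldsymbol{1}\{#1\}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\id}{\mathrm{id}}

\title{\Large\scshape A Short Proof of the Hardness of\\ Information-Value-Free Equilibria}
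\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A correlated equilibrium is \emph{information-value-free} (an IVFCE) if each player has a fixed action that earns as much as following the recommendations. Anagnostides and Zheng proved that finding an approximate IVFCE is PPAD-hard at constant precision in bipartite polymatrix games of degree three with a constant number of actions. Their reduction has each player forecast its neighbors' actions on a grid, and its analysis bounds the variance of posterior beliefs.

We give a shorter proof from the same starting point. Each player of a two-action game divides three chips between its two actions and receives a small bonus for using both. The analysis adds up three equilibrium constraints. This lowers the number of actions from thousands to four and improves the precision. The same lemma gives their exponential query lower bound. We also show that three actions suffice if the degree may be four, whereas games with two actions are tractable.
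\end{abstract}

\section{Introduction}

Pricing algorithms can learn to keep prices high without communicating \citep{Calvano20}. One regulatory response asks that they have low swap regret \citep{Hartline24}, so that play approaches a correlated equilibrium \citep{Aumann74}. Another asks that they derive no valuable information from their competitors. \citet{Hartline26} introduced an equilibrium notion that combines the two demands.

\paragraph{Model.}
A game has players $[n]$, finite action sets $\mathcal A_i$, and utilities $u_i$ with values in $[0,1]$.

\begin{definition}[\citealp{Hartline26}]
A distribution $\mu$ over action profiles is an \emph{$\epsilon$-information-value-free correlated equilibrium ($\epsilon$-IVFCE)} if, for every player $i$,
\begin{align}
\E_\mu[u_i(\phi(a_i),\ba_{-i})]&\le \E_\mu[u_i(\ba)]+\epsilon
\quad\text{for all }\phi:\mathcal A_i\to\mathcal A_i, \tag{CE}\label{eq:CE}\\
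\max_{s\in\mathcal A_i}\E_\mu[u_i(s,\ba_{-i})]&\ge \E_\mu[u_i(\ba)]-\epsilon. \tag{IVF}\label{eq:IVF}
\end{align}
\end{definition}

In polymatrix games, \eqref{eq:CE} alone can be satisfied in polynomial time \citep{PR08}. The main theorem of \citet{AZ26} says that adding \eqref{eq:IVF} makes the problem as hard as Nash equilibrium. Their proof attaches a forecasting task to every edge of the game, which prompts the following question.

\begin{quote}
\centering\emph{How little must be added to a game for its IVFCEs to reveal a Nash equilibrium?}
\end{quote}

\subsection{Our results}

Two extra actions per player are enough. We prove Main Result~1 of \citet{AZ26}, with all of its restrictions on the game, in the following sharper form.

\begin{mainresult}\label{main:ppad}
For some universal constant $\epsilon>0$, finding an $\epsilon$-IVFCE of a bipartite polymatrix game with maximum degree three and four actions per player is $\PPAD$-complete.
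\end{mainresult}

The whole proof is in Section~\ref{sec:poly}. For hardness, its only outside ingredient is the one that Anagnostides and Zheng also start from: finding a $\gamma$-Nash equilibrium of a two-action polymatrix game is hard for some constant $\gamma$. Table~\ref{tab:compare} compares the two reductions.

\begin{table}[ht]
\centering
\caption{Reductions from $\gamma$-Nash equilibrium to $\epsilon$-IVFCE. Both preserve the graph.}
\label{tab:compare}
\smallskip
\begin{tabular}{lcc}
\toprule
 & \citet{AZ26} & This paper\\
\midrule
Actions per player & $2(\lceil 16/\gamma\rceil+1)^3\ge 9826$ & $4$\\
Precision $\epsilon$ & $\gamma^3/1024$ & $\gamma^2/12$\\
Added to the game & a scored forecast per neighbor & a constant bonus\\
Analysis & calibration, posterior variance, & a sum of\\
 & Cauchy--Schwarz & three constraints\\
\bottomrule
\end{tabular}
\end{table}

As they observe, a bipartite polymatrix game is the agent normal form of a two-player Bayesian game: the vertices are the types, and the pair of types is a uniformly random edge. Their corollary therefore improves as well.

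\begin{corollary}
For some constant $\epsilon>0$, finding an $\epsilon$-IVFCE of the agent normal form of a two-player Bayesian game with four actions per type is $\PPAD$-hard.
\end{corollary}

The same construction gives their query lower bound, again with four actions.

\begin{mainresult}\label{main:query}
For some universal constant $\epsilon>0$, a randomized algorithm needs $2^{\Omega(n)}$ payoff queries in the worst case to find, with probability at least $2/3$, an $\epsilon$-IVFCE of an $n$-player game with four actions per player.
\end{mainresult}

Section~\ref{sec:three}, which is not needed for these results, shows that hardness in polymatrix games begins at exactly three actions. We do not revisit their results on coarse correlated equilibria.

\subsection{Technical overview}

Consider a player who expects action $1$ to earn $d$ more than action $0$. We let it place $t\in\{0,1,2,3\}$ chips on action $1$ and the other $3-t$ on action $0$. Each chip earns the payoff of its action, and using both actions earns a bonus $\gamma$. The other players are affected only by the majority of the chips. The best responses are as follows.
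\[
\begin{array}{c|cccc}
t & 0&1&2&3\\ \hline
\text{optimal when} & d\le-\gamma & -\gamma\le d\le 0 & 0\le d\le\gamma & d\ge\gamma
\end{array}
\]
In an exact IVFCE, the best fixed action earns as much as obeying, and obeying is optimal after every recommendation. So the best fixed action is also optimal after every recommendation. If $d\ge\gamma$ on average, then $t=3$ is a best fixed action. It is never optimal together with $t=0$ or $t=1$, so these two are never recommended, and the majority is always on action $1$. By symmetry, every player either is nearly indifferent or puts its majority on the better action. This is the Nash condition.

To handle $\epsilon>0$, we let the player deviate to the midpoint between its recommendation and $3$, once rounding down and once rounding up. When the resulting constraints are added to \eqref{eq:IVF}, the payoffs of the original game cancel and only the bonuses remain.

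\subsection{Additional related literature}

The closest work is \citet{AZ26}. We take from it the statements of Main Results~\ref{main:ppad} and~\ref{main:query}, the choice of source problems, and the plan of reading a solution off the marginals. Their quadratic scores build on imitation games, whose correlated equilibria were studied by \citet{ADF26a}. Our bonus equals $\gamma t(3-t)/2$, so concavity plays a role in both proofs. The difference is that we apply it to the player's own decision, and never need to show that recommendations reveal little about the neighbors.

Comparing two integers with their rounded midpoints is a standard device of discrete convex analysis \citep{Murota03}. Representing a real coordinate by a group of two-action players, as in Section~\ref{sec:query}, is familiar from query lower bounds for Nash equilibria \citep{Babichenko16,Rubinstein16}.

More recently, \citet{ADF26b} proved hardness for \emph{constant-expectation} correlated equilibria in two-action polymatrix games, also by passing to marginals. That refinement is incomparable with IVFCE, and Section~\ref{sec:three} shows that two-action games are easy in our setting.

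\section{Additional preliminaries}

A \emph{polymatrix game} is given by a graph on $[n]$ without isolated vertices and, for each player $i$ and each neighbor $j\in N_i$, a rational matrix $\M_{ij}$ with entries in $[0,1]$. The utilities are
\[
u_i(\ba)=\frac1{|N_i|}\sum_{j\in N_i}\M_{ij}(a_i,a_j).
\]
A mixed profile $\bx$ is a \emph{$\gamma$-Nash equilibrium} if each player's regret $\max_s u_i(s,\bx_{-i})-u_i(\bx)$ is at most $\gamma$.

As in \citet{AZ26}, a correlated distribution is output as a mixture of polynomially many product distributions. Our reductions use only its single-player marginals. A \emph{payoff query} reveals all utilities at one pure profile.

\section{Information-value-free correlated equilibrium}

\subsection{Computational complexity in polymatrix games}\label{sec:poly}

We reduce from the following problem.

\begin{theorem}[\citealp{Rubinstein15,Deligkas24}]\label{thm:nash}
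For some rational constant $\gamma\in(0,1]$, it is $\PPAD$-hard to find a $\gamma$-Nash equilibrium of a bipartite polymatrix game with maximum degree three and two actions per player.
\end{theorem}

\paragraph{The reduction.}
Let $\G$ be any game with actions $\{0,1\}$ and utilities $u_i$, and let $\gamma\in(0,1]$. In the \emph{chip game} $\HH$, player $i$ chooses $t_i\in\{0,1,2,3\}$, which determines the bit $a_i=\ind{t_i\ge2}$. Its utility is
\[
v_i(\bt)=\frac14\Bigl[t_i\,u_i(1,\ba_{-i})+(3-t_i)\,u_i(0,\ba_{-i})+\gamma\, b(t_i)\Bigr]\in[0,1],
\]
where $b(1)=b(2)=1$ and $b(0)=b(3)=0$. Given a distribution $\mu$ over the profiles of $\HH$, let
\[
D_i=\E_\mu[u_i(1,\ba_{-i})-u_i(0,\ba_{-i})].
\]

\begin{lemma}\label{lem:chips}
Let $\epsilon=\gamma^2/12$. In every $\epsilon$-IVFCE of $\HH$, each player $i$ satisfies
\begin{equation}\label{eq:key}
D_i\ge\gamma\ \Longrightarrow\ \Prb[a_i=0]\le\gamma,
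\qquad
D_i\le-\gamma\ \Longrightarrow\ \Prb[a_i=1]\le\gamma.
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry $t_i\mapsto3-t_i$, it suffices to treat $D_i\ge\gamma$. For a map $\phi$ on $\{0,1,2,3\}$, write $V(\phi)=\E[v_i(\phi(t_i),\bt_{-i})]$, and identify actions with constant maps. The best fixed action is $3$, because $4(V(3)-V(s))=(3-s)D_i-\gamma b(s)\ge0$ for every action $s$. Define $\phi$ and $\psi$ by the table
\[
\begin{array}{c|cccc}
t&0&1&2&3\\ \hline
\phi(t)&1&2&2&3\\
\psi(t)&2&2&3&3\\ \hline
b(\phi(t))+b(\psi(t))-b(t)-b(3)&2&1&0&0
\end{array}
\]
By \eqref{eq:CE} and \eqref{eq:IVF}, each of $V(\phi)-V(\id)$, $V(\psi)-V(\id)$ and $V(\id)-V(3)$ is at most $\epsilon$. We add these three inequalities. Apart from the bonus, $v_i$ is affine in $t_i$, and $\phi(t)+\psi(t)=t+3$. So everything but the bonuses cancels, and the last row of the table gives
\[
3\epsilon\ \ge\ V(\phi)+V(\psi)-V(\id)-V(3)
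\ =\ \frac\gamma4\bigl(2\Prb[t_i=0]+\Prb[t_i=1]\bigr)
\ \ge\ \frac\gamma4\,\Prb[a_i=0].
\]
Hence $\Prb[a_i=0]\le12\epsilon/\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Main Result~\ref{main:ppad}]
Take $\G$ and $\gamma$ from Theorem~\ref{thm:nash}. Then $\HH$ is a four-action polymatrix game on the same graph, with entries
\[
\M^{\HH}_{ij}(t_i,t_j)=\tfrac14\bigl[t_i\M_{ij}(1,a_j)+(3-t_i)\M_{ij}(0,a_j)+\gamma\, b(t_i)\bigr]\in[0,1].
\]
Given a $(\gamma^2/12)$-IVFCE of $\HH$, let $\bx_j$ be the marginal distribution of $a_j$. Each term of $u_i$ involves only one neighbor, so $D_i=u_i(1,\bx_{-i})-u_i(0,\bx_{-i})$. The regret of player $i$ at $\bx$ in $\G$ is therefore $|D_i|$ times the probability of its worse action. Both factors are at most $1$, and by Lemma~\ref{lem:chips} one of them is at most $\gamma$. Thus $\bx$ is a $\gamma$-Nash equilibrium of $\G$, which proves hardness.

For membership, every Nash equilibrium is an exact IVFCE, and finding a Nash equilibrium of a polymatrix game is in $\PPAD$ \citep{FR24}.
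\end{proof}

\subsection{Exponential query lower bound}\label{sec:query}

We use the following strengthening of a theorem of \citet{Hirsch89}, in the form used by \citet{AZ26}. All norms are Euclidean.

\begin{theorem}[\citealp{Rubinstein16}]\label{thm:brouwer}
For some constant $\alpha>0$, a randomized algorithm needs $2^{\Omega(d)}$ queries to a $(1/\alpha)$-Lipschitz map $f:[0,1]^d\to[0,1]^d$ in order to find, with probability at least $2/3$, a point $\by$ with $\|f(\by)-\by\|\le\alpha\sqrt d$.
\end{theorem}

\begin{proof}[Proof of Main Result~\ref{main:query}]
Set $L=\lceil1/\alpha\rceil$, $k=(2L+4)L^2(L+1)^2$ and $\gamma=1/k$. Let $\G$ have a two-action player $(i,j)$ for each $i\in[d]$ and $j\in[k]$. A profile $\ba$ encodes the point $\by=\by(\ba)$ with $y_i=\frac1k\sum_j a_{ij}$. The utilities are
\[
u_{ij}(0,\ba_{-ij})=j/k
\quad\text{and}\quad
u_{ij}(1,\ba_{-ij})=f_i\bigl(\by(1,\ba_{-ij})\bigr).
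\]
Take a $(\gamma^2/12)$-IVFCE of the chip game $\HH$, and put $\bar{\by}=\E[\by]$ and $\bz=\E[f(\by)]$.

Changing one bit moves $f(\by)$ by at most $L/k$, so $D_{ij}$ is within $L/k$ of $z_i-j/k$. Whenever $|j-kz_i|\ge L+1$, Lemma~\ref{lem:chips} thus shows that $a_{ij}\ne\ind{j\le kz_i}$ has probability at most $1/k$. There are at most $2L+2$ other values of $j$, and $\sum_j\ind{j\le kz_i}$ is within $1$ of $kz_i$. Hence
\[
k\,\E|y_i-z_i|\le k\cdot\tfrac1k+(2L+2)+1=2L+4.
\]
Since $|y_i-z_i|\le1$, it follows that
\[
\E\|\by-\bar{\by}\|^2+\|\bar{\by}-\bz\|^2=\E\|\by-\bz\|^2\le\frac{(2L+4)d}{k}=\rho^2,
\quad\text{where }\rho=\frac{\sqrt d}{L(L+1)}.
\]
Therefore
\[
\|f(\bar{\by})-\bar{\by}\|\le\E\|f(\bar{\by})-f(\by)\|+\|\bz-\bar{\by}\|\le(L+1)\rho\le\alpha\sqrt d.
\]
The point $\bar{\by}$ is determined by the marginals, and one payoff query to $\HH$ can be answered with $kd$ queries to $f$. By Theorem~\ref{thm:brouwer}, $2^{\Omega(d)}/(kd)$ payoff queries are necessary. For $n$ players, take $d=\lfloor n/k\rfloor$ and pad with players of constant utility.
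\end{proof}

\section{Fewer than four actions}\label{sec:three}

\begin{theorem}\label{thm:three}
For every fixed $\epsilon>0$, an $\epsilon$-IVFCE of a two-action polymatrix game can be found in polynomial time. For some constant $\epsilon>0$, the problem is $\PPAD$-hard in bipartite polymatrix games with maximum degree four and three actions per player.
\end{theorem}

\begin{proof}
\emph{Two actions.} The only deviation other than the identity and the two constant maps is the flip, whose gain is the sum of the gains of the two constant maps. So it suffices that each player's best fixed action gain between $0$ and $\epsilon/2$. Regret matching finds such a distribution in polynomial time \citep[Corollary~4.1]{AZ26}.

\emph{Three actions.} Take $\G$ and $\gamma$ from Theorem~\ref{thm:nash}, and let $c=\gamma/5$. Replace player $i$ by a \emph{scout} with action $s_i\in\{0,1,2\}$ and a \emph{relay} with action $r_i\in\{0,1,2\}$, and set $a_i=\ind{r_i\ge1}$. For playing $t$, each of them receives
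\[
w=tp+(2-t)q+c\,\ind{t=1}\in[0,3],
\]
where $(p,q)=(u_i(1,\ba_{-i}),u_i(0,\ba_{-i}))$ for the scout and $(p,q)=(\ind{s_i=2},2c)$ for the relay.

Join scout $i$ to the relays in $N_i\cup\{i\}$. This graph is bipartite and has maximum degree four. Divide the payoffs by $3$, split the scouts' payoffs over the edges as in $\G$, and use zero matrices where there is no dependence. This gives a polymatrix game in which each utility is $w$ times a factor of at least $1/12$. In a $(c^3/12)$-IVFCE of it, \eqref{eq:CE} and \eqref{eq:IVF} hold for $w$ with error $c^3$. We show that \eqref{eq:key} holds, after which the proof ends as in Section~\ref{sec:poly}.

First, both kinds of player satisfy
\begin{equation}\label{eq:two}
\E[p-q]\ge c\ \Longrightarrow\ \Prb[t=0]\le\tfrac32c^2,
\qquad
\E[p-q]\le-c\ \Longrightarrow\ \Prb[t=2]\le\tfrac32c^2.
\end{equation}
Indeed, if $\E[p-q]\ge c$, then $2$ is a best fixed action. Let $\phi$ and $\psi$ send $(0,1,2)$ to $(1,1,2)$ and $(1,2,2)$, so that $\phi(t)+\psi(t)=t+2$. Adding three constraints as in Lemma~\ref{lem:chips} gives $2c\,\Prb[t=0]\le3c^3$. The other implication is symmetric.

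Suppose that $D_i\ge5c$. The scout's gain from $t\mapsto\min\{t+1,2\}$ is pointwise at least $p-q-c-\ind{s_i=2}$. So \eqref{eq:CE} gives $\Prb[s_i=2]\ge D_i-c-c^3\ge3c$. The relay then has $\E[p-q]\ge c$, and \eqref{eq:two} gives $\Prb[a_i=0]\le\frac32c^2\le\gamma$.

Suppose that $D_i\le-5c$. Then $\Prb[s_i=2]\le\frac32c^2$ by \eqref{eq:two}. The relay's gain from always playing $0$ is
\[
2cr_i-c\,\ind{r_i=1}-r_i\,\ind{s_i=2}\ \ge\ c\,a_i-2\cdot\ind{s_i=2}.
\]
So \eqref{eq:CE} gives $c\,\Prb[a_i=1]\le c^3+3c^2$, and $\Prb[a_i=1]\le c^2+3c\le\gamma$.
\end{proof}

\end{document}
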